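\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Adaptive LQ control with fractional noise]{Minimax regret of adaptive linear-quadratic control with additive fractional noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study ergodic linear-quadratic control of a multidimensional system driven by fractional Brownian motion. The drift matrix, the input matrix, the noise matrix and the Hurst index $H\in(0,1)$ are unknown, and a stabilizing gain is given. We determine the order of the minimax expected regret over a horizon $T$. It is $\log T$ for $H>1/2$, and also for $H<1/2$ if the input matrix is injective. It is $T^H$ for $H<1/2$ near every system with a non-injective input matrix. The familiar order $\sqrt T$ thus occurs only for Brownian noise. A single policy attains all these rates. It combines certainty equivalence with a least-squares estimator that is computable from the observed path.
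\end{abstract}

\maketitle

\section{Introduction}

The linear-quadratic regulator with unknown dynamics is the standard model for measuring the cost of learning in control. For white noise this cost is well understood. In discrete time, regret of order $\sqrt T$, up to logarithms, is attained in \cite{AS11} and \cite{SF20}, and this order cannot be improved \cite{SF20,CCK20,ZS22}. For Brownian noise, self-optimizing policies are constructed in \cite{DGP99}, and square-root regret bounds are proved in \cite{Far22}. The obstruction to smaller regret is that the optimal control is a fixed linear function of the state, so that optimal behaviour does not reveal the input matrix. Logarithmic or polylogarithmic regret is known if a part of the model is given \cite{CCK20}, if the controllers are assumed to be persistently exciting \cite{LAHA20}, and in episodic problems, where the optimal gain varies in time \cite{BGHZ22}. Minimax rates on fixed sets of finite-dimensional, partially observed models in discrete time are studied in \cite{Liu26}.

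Much less is known if the noise is a fractional Brownian motion (fBm), which has no finite-dimensional Markov realization. For known parameters, the optimal control is the usual feedback plus a prediction of the future noise, see \cite{KLV05} and \cite{DP13}. This prediction depends on the whole past of the noise, and the noise can be recovered from the observations only through the parameters. The closest earlier work on the adaptive problem is that of Duncan and Pasik-Duncan \cite{DP08}. For a scalar system with $H>1/2$, they constructed a strongly consistent estimator and a control that attains the optimal long-run average cost. We know of no regret rate for any $H\ne1/2$, and of no self-optimizing policy for $H<1/2$ or for multidimensional systems with an unknown input matrix.

In this paper we find the rate for all $H$ and in all dimensions. Consider
\[
\dd X_t=(AX_t+BU_t)\dd t+\sigma\dd W^H_t,
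\]
and let $\Theta$ be a compact set of pairs $(A,B)$ with non-empty interior and with a known common stabilizing gain. By Theorems \ref{thm:upper}, \ref{thm:power} and \ref{thm:log}, the minimax expected regret over $\Theta$ has the exact order
\begin{equation}\label{eq:main}
\begin{cases}
\log T, & H>1/2,\\
\sqrt T, & H=1/2,\\
\log T, & H<1/2,\ B\text{ is injective throughout }\Theta,\\
T^H, & H<1/2,\ B\text{ is not injective at some interior point of }\Theta.
\end{cases}
\end{equation}
The policy that attains these rates does not depend on $T$, $\Theta$, $H$ or $\sigma$. The lower bounds hold even if $H$, $\sigma$ and the noise before time zero are revealed.

Two effects explain \eqref{eq:main}. First, for $H\neq1/2$ the prediction term is not a linear function of the state. The optimal control therefore excites the system by itself, except in directions that come from the kernel of $B$. Second, the remaining directions can be probed at frequencies where the noise is weak. These are the high frequencies if $H>1/2$ and the low frequencies if $H<1/2$. The main difficulty is that for $H<1/2$ the predictor has a non-integrable kernel, so estimation errors return to the system through an unbounded filter.

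Several tools are borrowed. Completion of squares for general noise is due to \cite{DP13}. Whitening of fractional observations comes from \cite{NVV99} and \cite{KL02}. Doubling epochs with a fallback controller, and lower bounds along directions that the optimal policy cannot see, follow \cite{SF20,CCK20,ZS22}.

Section \ref{sec:setup} states the problem. Section \ref{sec:known} treats the optimal control for known parameters. The adaptive policy is derived in Section \ref{sec:policy}. Upper and lower bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and Section \ref{sec:concl} concludes. The Appendix contains estimates for fractional filters.

\section{Problem setup}\label{sec:setup}

\subsection{The model}
Let $W$ be a two-sided Brownian motion in $\R^n$. For $H\in(0,1)$ put
\[
d=H-\tfrac12,\qquad h=\min(H,\tfrac12),\qquad
W^H_t=\frac1{\Gamma(1+d)}\int_\R\big((t-r)_+^d-(-r)_+^d\big)\dd W_r .
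\]
This is an fBm up to a constant factor. The state $X_t\in\R^n$ and the control $U_t\in\R^m$ satisfy
\begin{equation}\label{eq:model}
\dd X_t=\theta\xi_t\dd t+\sigma\dd W^H_t,\qquad X_0=0,\qquad
\theta=(A,B),\qquad \xi_t=\begin{pmatrix}X_t\\U_t\end{pmatrix},
\end{equation}
where $\sigma$ is invertible. As in \cite{SF20,CCK20}, a stabilizing gain $K_0$ is given. That is, $\theta$ lies in the open set
\[
\Theta_0=\{(A,B):\ A_0:=A-BK_0\text{ is Hurwitz}\}.
\]

\subsection{Control problem}
A \emph{policy} $\pi$ defines $U_t$ as a non-anticipating functional of $X$ and of an auxiliary random element independent of $W$. We require that for every $\theta\in\Theta_0$ the closed-loop equation has a strong solution with locally square-integrable $U$, pathwise unique up to any stopping time. The $\sigma$-field $\mathcal F_t$ is generated by the auxiliary element and the increments of $W$ on $(-\infty,t]$.

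Let $Q$ and $R$ be known positive definite matrices, and put $\mathsf c_t=X_t^\top QX_t+U_t^\top RU_t$. The regret is
\[
\Reg_T(\pi,\theta)=\E\int_0^T\mathsf c_t\dd t-TJ(\theta),
\]
where $J(\theta)$ is the optimal long-run average cost, given by \eqref{eq:J} below. We determine the order of $\inf_\pi\sup_{\theta\in\Theta}\Reg_T(\pi,\theta)$.

Throughout, $\Theta\subset\Theta_0$ is compact and $\Theta'\subset\Theta_0$ is a compact neighbourhood of $\Theta$. Positive constants $c,C$, and those implicit in $\lesssim$, depend only on $\Theta,\Theta',H,\sigma,Q,R,K_0$ and on the order of the moment considered. We write $|\cdot|$ for Euclidean and Frobenius norms, $|v|_R^2=v^\top Rv$, and $\|\cdot\|_I$ for the norm of $L^2(I)$. The standard basis vectors are $e_i$, and $s_{\min}(B)=\min_{|v|=1}|Bv|$.

\section{Optimal control for known parameters}\label{sec:known}

\subsection{The predictor and the regret}
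Let $P>0$ be the stabilizing solution of
\[
A^\top P+PA-PSP+Q=0,\qquad S=BR^{-1}B^\top,
\]
and put $K=R^{-1}B^\top P$, $F=A-BK$ and $M=-F^\top$. These matrices depend smoothly on $\theta\in\Theta_0$. The spectrum of $M$ lies in the open right half-plane, so real powers of $M$ are defined. Set
\[
\Psi_t=\int_t^\infty\e^{-M(r-t)}P\sigma\dd W^H_r,\qquad
O^x_t=\int_{-\infty}^t\e^{-x(t-r)}\sigma\dd W^H_r\quad(x>0).
\]
By self-similarity, every $L^p(\Omega)$-norm of $O_t^x$ is a multiple of $x^{-H}$. Define
\[
\mu_\theta(x)=\frac{\sin\pi d}{\pi}\,x^d(M+x)^{-1}M^{-d}P,\qquad
\kappa_\theta(t)=\int_0^\infty\e^{-xt}\mu_\theta(x)\dd x .
\]
For $\theta,\vartheta\in\Theta'$ we have
\begin{equation}\label{eq:mu}
|\mu_\vartheta(x)|\lesssim\frac{x^d}{1+x},\qquad
|\mu_\vartheta(x)-\mu_\theta(x)|\lesssim|\vartheta-\theta|\frac{x^d}{1+x}.
\end{equation}
In particular $\kappa_\vartheta$ is locally integrable and $|\kappa_\vartheta(t)|\lesssim t^{-1-d}$. Put
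\[
\psi_t[\vartheta]=\int_{-\infty}^t\kappa_\vartheta(t-r)\sigma\dd W_r^H:=\int_0^\infty\mu_\vartheta(x)O^x_t\dd x,\qquad \psi=\psi[\theta].
\]
Over a finite interval, the same mixture of exponential filters defines the integral of $\kappa_\vartheta$ against any path that is H\"older continuous of order greater than $\max(d,0)$. If $d=0$, then $\psi=0$.

The \emph{transfer function} of a process $\int g(t-r)\dd W_r$ is $\int g(r)\e^{-sr}\dd r$, where $s=i\lambda$. Integration against $W^H$ instead of $W$ multiplies it by $s^{-d}$.

\begin{Lemma}\label{lem:pred}
We have $\psi_t=\E[\Psi_t\mid\mathcal F_t]$.
\end{Lemma}

\begin{proof}
The classical integral $\frac{\sin\pi d}{\pi}\int_0^\infty\frac{x^d\dd x}{(z+x)(s+x)}=\frac{z^d-s^d}{z-s}$ gives the Laplace transform
\begin{equation}\label{eq:laplace}
\mathcal L\kappa_\theta(s)=(M-s)^{-1}(I-s^dM^{-d})P .
\end{equation}
Hence $\psi$ has the transfer function
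\begin{equation}\label{eq:gpsi}
g_\psi(s)=(M-s)^{-1}(s^{-d}-M^{-d})P\sigma .
\end{equation}
That of $\Psi$ is $(M-s)^{-1}s^{-d}P\sigma$. Thus $\Psi_t-\psi_t=\int_t^\infty\e^{-M(r-t)}M^{-d}P\sigma\dd W_r$, which is independent of $\mathcal F_t$.
\end{proof}

Define the control error and the benchmark cost by
\begin{equation}\label{eq:J}
u_t=U_t+KX_t+R^{-1}B^\top\psi_t,\qquad
J(\theta)=2\E\,\Psi_0^\top P^{-1}M\Psi_0-\E\,\psi_0^\top S\psi_0 .
\end{equation}
Let $X^*$ be the stationary solution of $\dd X^*=(FX^*-S\psi)\dd t+\sigma\dd W^H$. Put $U^*=-KX^*-R^{-1}B^\top\psi$ and $\xi^*=(X^*,U^*)$. The difference $x=X-X^*$ satisfies $\dot x=Fx+Bu$, and $U-U^*=u-Kx$. Since $F$ is Hurwitz,
\begin{equation}\label{eq:dev}
\|\xi-\xi^*\|_{(a,b)}+\|\dot x\|_{(a,b)}\lesssim|X_a-X^*_a|+\|u\|_{(a,b)},\qquad 0\le a<b.
\end{equation}

\begin{Proposition}\label{prop:regret}
For every $(\mathcal F_t)$-adapted control and every $T\ge2$,
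\[
c\,\E\|u\|^2_{(0,T/2)}-C\le\Reg_T\le C\,\E\|u\|^2_{(0,T)}+C .
\]
\end{Proposition}

\begin{proof}
By \eqref{eq:dev} we may assume that the expected cost is finite. Since $\dd\Psi=M\Psi\dd t-P\sigma\dd W^H$, the process $\tilde X=X+P^{-1}\Psi$ is absolutely continuous, with derivative $AX+BU+P^{-1}M\Psi$. Put $V=\tilde X^\top P\tilde X$. The ordinary chain rule and the Riccati equation give
\[
\mathsf c+\dot V=|U+KX|_R^2+2\Psi^\top B(U+KX)+2\Psi^\top P^{-1}M\Psi .
\]
By Lemma \ref{lem:pred},
\begin{equation}\label{eq:square}
\E(\mathsf c_t+\dot V_t)=\E|u_t|_R^2+J(\theta).
\end{equation}
Integration and $V_T\ge0$ give the upper bound.

For the lower bound choose $\gamma>0$ with $2\gamma P\le Q$, and put $\chi_t=1-\e^{-\gamma(T-t)}$. Multiply \eqref{eq:square} by $\chi_t$ and integrate by parts to get
\[
\E\int_0^T\mathsf c\dd t\ge\int_0^T\chi\,\big(\E|u|_R^2+J\big)\dd t+\int_0^T(1-\chi)\,\E(\mathsf c-\gamma V)\dd t .
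\]
Here $\mathsf c-\gamma V\ge-2\gamma\Psi^\top P^{-1}\Psi$, $\int_0^T(1-\chi)\dd t\le1/\gamma$, and $\chi\ge1-\e^{-\gamma}$ on $[0,T/2]$.
\end{proof}

In particular, no control has a long-run average cost below $J(\theta)$. A controller that knows the parameters and the past noise can take $u=0$ and has bounded regret.

\subsection{Excitation}
Let $q$ be a stationary Ornstein--Uhlenbeck process in $\R^m$ with covariance $\e^{-|t|}I$, independent of $W$. It is the auxiliary element of our policy. Let $\xi^0=(X^0,U^0)$ be the stationary solution of the state equation under the \emph{safe law}
\begin{equation}\label{eq:safe}
U_t=-K_0X_t+q_t .
\end{equation}
Put $\Xi=(X^*,\psi)$ if $d\neq0$ and $\Xi=X^*$ if $d=0$. Let $\D$ be the filter that multiplies transfer functions by $s^d$.

\begin{Lemma}\label{lem:excite}
The spectral densities of $\Xi$ and $\xi^0$ are bounded in norm by
\begin{equation}\label{eq:spec}
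C(1+|\lambda|^{-2d})/(1+\lambda^2).
\end{equation}
The covariance matrices of $\Xi_t$, $(\D\Xi)_t$ and $(\D\xi^0)_t$ are positive definite, uniformly in $\theta\in\Theta$.
\end{Lemma}

\begin{proof}
The transfer function of $X^*$ is
\begin{equation}\label{eq:gX}
g_X(s)=(s-F)^{-1}\big(s^{-d}\sigma-Sg_\psi(s)\big).
\end{equation}
The transfer functions from $W$ and from $q$ to $X^0$ are $(s-A_0)^{-1}s^{-d}\sigma$ and $(s-A_0)^{-1}B$. This gives \eqref{eq:spec}, and the covariances are continuous in $\theta$ by dominated convergence. It remains to show that no non-trivial linear combination of the coordinates of $\Xi$, or of $\xi^0$, vanishes identically.

Let $d\ne0$. The functions $s^{-d},1,s^d$ have distinct monodromy factors at the origin, so they are linearly independent over the rational functions. Suppose that $y^\top X^*-b^\top\psi\equiv0$. By \eqref{eq:gpsi} and \eqref{eq:gX},
\[
s^{-d}y^\top(s-F)^{-1}=r(s)(s^{-d}-M^{-d})P,\qquad
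r(s)=\big(y^\top(s-F)^{-1}S+b^\top\big)(M-s)^{-1}.
\]
The rational term gives $r(s)M^{-d}P=0$, so $r=0$. Then $y=0$, and hence $b=0$. For $d=0$ the claim on $X^*$ follows at once from \eqref{eq:gX}.

Finally, suppose that $w^\top X^0+v^\top U^0=(w-K_0^\top v)^\top X^0+v^\top q\equiv0$. The part driven by $W$ forces $w=K_0^\top v$, and then $v=0$.
\end{proof}

\begin{Remark}
For $w=(w_1,v)\in\R^n\times\R^m$ we have
\begin{equation}\label{eq:yb}
w^\top\xi^*=y^\top X^*-b^\top\psi,\qquad y=w_1-K^\top v,\qquad b=\mathbf 1_{\{d\ne0\}}BR^{-1}v .
\end{equation}
So the optimal regressor $\xi^*$ is non-degenerate exactly when $H\ne1/2$ and $B$ is injective.
\end{Remark}

\section{Derivation of the policy}\label{sec:policy}

\subsection{The initial interval}
On $[0,1)$ we apply
\[
U_t=-K_0X_t+\sum_{j\ge1}j^{-2}\cos(2^{j+1}\pi t)\,e_{i(j)},
\]
where $i(j)\in\{1,\dots,m\}$ and $i(j)\equiv j\pmod m$.

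\begin{Lemma}\label{lem:init}
Almost surely, the path of $X$ on $[0,1]$ determines $H$. If $H>1/2$, it also determines $B$.
\end{Lemma}

\begin{proof}
Let $v_j$ be the sum of the squared increments of $X$ on the grid $2^{-j}\mathbb Z\cap[0,1]$. For $\sigma W^H$ in place of $X$, the variable $2^{j(2H-1)}v_j$ has a constant positive mean and variance $O(2^{-cj})$. Variables in a fixed Wiener chaos with polynomially decaying second moments tend to zero almost surely \cite[Lemma A.1]{KS22}. The drift part of $X$ is Lipschitz and does not affect the limit. Hence $H=\frac12-\lim_j(2j)^{-1}\log_2v_j$.

Let $H>1/2$ and $\omega=2^{j+1}\pi$. Then
\[
\int_0^1\cos(\omega t)\dd X_t=\frac{Be_{i(j)}}{2j^2}+\int_0^1\cos(\omega t)A_0X_t\dd t+\sigma\int_0^1\cos(\omega t)\dd W^H_t .
\]
The second term is $O(\omega^{-1/2})$, since $X$ is $\frac12$-H\"older. The variance of the third is at most $C\int_0^\infty\lambda^{-2d}(1+|\lambda-\omega|)^{-2}\dd\lambda\lesssim\omega^{-2d}$. So both terms are $o(j^{-2})$ almost surely.
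\end{proof}

From time $1$ on, we treat $H$ as known, and also $B$ if $d>0$. Put
\[
(\beta,\varphi,X^\flat)=
\begin{cases}
(\theta,\ \xi,\ X), & d\le0,\\
\big(A,\ X,\ X-\int_0^\cdot BU_r\dd r\big), & d>0.
\end{cases}
\]
Then $\dd X^\flat=\beta\varphi\dd t+\sigma\dd W^H$, and an estimate of $\beta$ gives an estimate of $\theta$ with the same error. The processes $\varphi^*$ and $\varphi^0$ are defined from $\xi^*$ and $\xi^0$ in the same way as $\varphi$ from $\xi$.

\subsection{Whitened regression}
Pathwise least squares in \eqref{eq:model} is biased, and its version with a divergence integral cannot be evaluated directly from the data (see \cite{KS22}). We therefore whiten the observations first. For an origin $a$ and $t>a$, define
\[
\D_af(t)=\frac{\rm d}{{\rm d}t}\int_a^t\frac{(t-r)^{-d}}{\Gamma(1-d)}f(r)\dd r,\qquad
Y_t=\int_a^t\frac{(t-r)^{-d}}{\Gamma(1-d)}\dd X^\flat_r,\qquad \zeta=\D_a\varphi .
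\]
By Lemma \ref{lem:white}, on $(a,\infty)$,
\begin{equation}\label{eq:regr}
\dd Y_t=\beta\zeta_t\dd t+\sigma(\dd W_t+\rho^a_t\dd t),\qquad \E|\rho^a_t|^2\lesssim(t-a)^{-1}.
\end{equation}
The centered Gaussian process $\rho^a$ does not depend on the control. Both $Y$ and $\zeta$ are observed. The It\^o integral $\int\dd Y\,\zeta^\top$ is a functional of their paths \cite{Kar95}.

\subsection{The policy}
Put $\eps=h/100$ and $\ell_k=2^k$. Epoch $k\ge0$ is the interval $I_k=[\ell_k,2\ell_k)$, and $J_k$ is its second half. We divide $J_k$ into $m$ equal blocks $J_{k,1},\dots,J_{k,m}$. Each epoch is either \emph{safe} or \emph{adaptive}, and epoch $0$ is safe. When $k$ is fixed we write $\ell=\ell_k$. The policy $\pi^\circ$ follows four rules.

\smallskip
\emph{(P1) Safe epoch.} Use \eqref{eq:safe}. The origin is $a=5\ell/4$.

\smallskip
\emph{(P2) Adaptive epoch.} The origin $a$ is the starting time of the current uninterrupted run of adaptive epochs. Let $\theta_k=(\hat A,\hat B)$ be the estimate from epoch $k-1$, and let $\hat K$ be its optimal gain. Use
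\[
U_t=-\hat KX_t-R^{-1}\hat B^\top\hat\psi_t+p_t,\qquad
\hat\psi_t=\int_a^t\kappa_{\theta_k}(t-r)(\dd X_r-\theta_k\xi_r\dd r).
\]
The epoch is called \emph{probing} if $d=0$, or if $d<0$ and $s_{\min}(\hat B)<1/k$. In a probing epoch $p_t=\ell^{(h-1)/2}e_i$ on $J_{k,i}$. At all other times $p_t=0$. If
\[
\En(t)=\int_a^t(|\xi_r|^2+|\zeta_r|^2)\dd r
\]
reaches $\ell^{1+3\eps}$, the epoch is \emph{aborted}, and \eqref{eq:safe} is used for the rest of it.

\smallskip
\emph{(P3) Estimation.} At the end of an epoch that was not aborted, compute
\[
G=I+\int_{J_k}\zeta\zeta^\top\dd t,\qquad \tilde\beta=\Big(\int_{J_k}\dd Y\,\zeta^\top\Big)G^{-1}.
\]
If the epoch was not probing, let $\theta_{k+1}$ be given by $\tilde\beta$, and put $\G=G$. If it was probing, put $\bar\xi_i=\int_{J_{k,i}}\xi\dd t$, and let $\theta_{k+1}$ minimize
\begin{equation}\label{eq:crit}
\vartheta\longmapsto\ell^{-3\eps}\big|(\vartheta-\tilde\beta)G^{1/2}\big|^2+\ell^{-2h}\sum_{i=1}^m\Big|\int_{J_{k,i}}\dd X-\vartheta\bar\xi_i\Big|^2 .
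\end{equation}
In this case put $\G=\ell^{-3\eps}G+\ell^{-2h}\sum_i\bar\xi_i\bar\xi_i^\top$.

\smallskip
\emph{(P4) Acceptance.} Epoch $k+1$ is adaptive if epoch $k$ was not aborted, $\G\ge\ell^{1-h-\eps}I$ and $\theta_{k+1}\in\Theta_0$. Otherwise it is safe.

\smallskip
Between switching times, the closed loop is a linear Volterra equation with a locally integrable kernel. Hence it has a unique solution, and $\pi^\circ$ is a policy.

\section{Upper bounds}\label{sec:upper}

In this section the policy is $\pi^\circ$, $\theta\in\Theta$, and $\delta_k=|\theta_k-\theta|$. We first collect the randomness of epoch $k$ in one variable $Z_k$. The analysis of the closed loop is then pathwise.

\subsection{Bounds on the noise}
For $t\ge a$ put
\[
L_t=\int_0^\infty\frac{x^d}{1+x}|O_t^x|\dd x,\qquad
L_t^a=\int_0^\infty\frac{x^d}{1+x}\e^{-x(t-a)}|O_a^x|\dd x .
\]
Since $d-H=-1/2$, their $L^p(\Omega)$-norms are $O(1)$ and $O((1+t-a)^{-1/2})$, respectively. By \eqref{eq:mu}, $|\psi_t|\lesssim L_t$, and for all $\vartheta\in\Theta'$ simultaneously,
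\begin{equation}\label{eq:L}
\Big|\int_a^t\kappa_\vartheta(t-r)\sigma\dd W_r^H-\psi_t\Big|\lesssim|\vartheta-\theta|L_t+L_t^a .
\end{equation}

Let $\Gamma_y$ denote the covariance matrix of $(\D y)_t$. Define $Z_k$ as one plus the sum of the following four quantities.
\begin{itemize}
\item[(Z1)] $|X_0^0|^2+\ell^{-1}\int_0^{2\ell}(|\Xi|^2+|\xi^0|^2+L^2)\dd t$.
\item[(Z2)] The sum over $a\in\{\ell_0,\dots,\ell_k,5\ell/4\}$ of $a^{-\eps}$ times
\begin{multline*}
|X_a^*|^2+|X_a^0|^2+\|\rho^a\|^2_{J_k}+\|L^a\|^2_{I_k\cap[a,\infty)}\\
+\sum_{y\in\{\Xi,\xi^0\}}\Big(\ell^{-1}\|\D_ay\|^2_{(a,2\ell)}+\ell^h\Big|\frac2\ell\int_{J_k}(\D_ay)(\D_ay)^\top\dd t-\Gamma_y\Big|\Big).
\end{multline*}
\item[(Z3)] $\mathbf 1_{\{d\le0\}}\sum_{i=1}^m\big(\ell^{-1}|\int_{J_{k,i}}\Xi\dd t|^2+\ell^{-2H}|\int_{J_{k,i}}\dd W^H|^2\big)$.
\item[(Z4)] $\sum_{\nu\in\{1,\ell\}}\sum_{i=1}^n\big(N_i^\top(\nu I+\Sigma)^{-1}N_i-\log\det(I+\Sigma/\nu)\big)^+$. Here $N_i=\int_{J_k}\zeta\dd W^i$ and $\Sigma=\int_{J_k}\zeta\zeta^\top\dd t$ are formed with the origin of epoch $k$, whether or not it is aborted.
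\end{itemize}

We claim that
\begin{equation}\label{eq:Z}
\sup_{k\ge0}\ \sup_{\theta\in\Theta}\E Z_k^p<\infty\qquad\text{for every }p\ge1 .
\end{equation}
For (Z1) this follows from stationarity. For (Z2) use \eqref{eq:regr} and Lemmas \ref{lem:excite} and \ref{lem:stat}. The term with $L^a$ has $L^p(\Omega)$-norm $O(1)$ if $a\le\ell/2$, and $O(k+1)$ otherwise, which the weight $a^{-\eps}$ absorbs. For (Z3), note that \eqref{eq:spec} is bounded when $d\le0$. For (Z4) we use the method of mixtures \cite{APS11}. Integrating the inequality $\E\exp(v^\top N_i-\frac12v^\top\Sigma v)\le1$ over $v\sim\mathcal N(0,\nu^{-1}I)$ gives
\[
\E\exp\big(\tfrac12N_i^\top(\nu I+\Sigma)^{-1}N_i-\tfrac12\log\det(I+\Sigma/\nu)\big)\le1 .
\]
This proves \eqref{eq:Z}.

Fix a sufficiently large deterministic integer $k_*$. Let $k_0$ be the least integer not below $k_*$ such that $Z_k\le\ell_k^\eps$ for all $k\ge k_0$. By \eqref{eq:Z} and Markov's inequality,
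\begin{equation}\label{eq:k0}
\sup_{\theta\in\Theta}\E\,\ell_{k_0}^p<\infty\qquad\text{for every }p\ge1 .
\end{equation}
The choice of $k_*$ lets us absorb constants into positive powers of $\ell$ whenever $k\ge k_0$.

\subsection{Analysis of one epoch}

\begin{Lemma}\label{lem:crude}
Let $k\ge k_0$. Then
\[
\|u\|^2_{(0,2\ell)}+\max_{j\le k}|X_{\ell_j}-X^*_{\ell_j}|^2\lesssim\ell^2 .
\]
If epoch $k$ is safe, then $G\ge c\ell I$, $\tr G\lesssim\ell^{1+2\eps}$ and $|X_{2\ell}-X^*_{2\ell}|^2\lesssim\ell^{2\eps}$.
\end{Lemma}

\begin{proof}
The difference $z=X-X^0$ solves $\dot z=A_0z+Bg$ with $g=U+K_0X-q$. Under the safe law $g=0$, and on $[0,1)$ the function $g+q$ is bounded. During epoch $j$, the integral of $|\xi|^2$ over the time when (P2) is in force is at most $\ell_j^{1+3\eps}$. With (Z1) we get $\|g\|_{(0,2\ell)}\lesssim\ell$. Hence $\sup_{[0,2\ell]}|z|+\|z\|_{(0,2\ell)}\lesssim\ell$, and the first claim follows from (Z1) and (Z2).

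In a safe epoch, $|z|+|\dot z|\lesssim\ell\e^{-c\ell}$ on $[5\ell/4,2\ell]$. Lemma \ref{lem:det} gives $\|\zeta-\D_a\varphi^0\|_{(a,2\ell)}\lesssim1$. By (Z2), the empirical covariance of $\D_a\xi^0$ on $J_k$ is within $C\ell^{2\eps-h}$ of $\Gamma_{\xi^0}$. Lemma \ref{lem:excite} now gives the bounds on $G$. The last bound follows from (Z2) for epoch $k+1$.
\end{proof}

\begin{Lemma}\label{lem:est}
Let $k\ge k_0$, and suppose that epoch $k$ is not aborted.
\begin{itemize}
\item[(i)] We have $\delta_{k+1}^2\lesssim\ell^{2\eps}/\lambda_{\min}(\G)$. In particular, if $\G\ge\ell^{1-h-\eps}I$, then $\delta_{k+1}^2\le\ell_{k+1}^{h-1+4\eps}$ and epoch $k+1$ is adaptive.
\item[(ii)] If the epoch is probing, then $\delta_{k+1}^2\lesssim Z_k/\lambda_{\min}(\G)$.
\item[(iii)] If it is not probing and $G\ge c\ell I$, then $\delta_{k+1}^2\lesssim\ell^{-1}(a^\eps Z_k+\ell^{-1}\tr G)$.
\end{itemize}
\end{Lemma}

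\begin{proof}
By \eqref{eq:regr},
\[
(\tilde\beta-\beta)G=\sigma\int_{J_k}\dd W\,\zeta^\top+\sigma\int_{J_k}\rho^a\zeta^\top\dd t-\beta .
\]
Bessel's inequality gives $|(\int_{J_k}\rho^a\zeta^\top\dd t)G^{-1/2}|\le\|\rho^a\|_{J_k}$. Hence
\begin{equation}\label{eq:ls}
|(\tilde\beta-\beta)G^{1/2}|^2\lesssim\sum_iN_i^\top G^{-1}N_i+a^\eps Z_k .
\end{equation}
We have $\tr G\lesssim\ell^2$, by the abort rule or by Lemma \ref{lem:crude}. So (Z4) with $\nu=1$ bounds \eqref{eq:ls} by $C\ell^{2\eps}$. This proves the first bound in (i) for an epoch that is not probing.

In a probing epoch it follows, with (Z3), that the criterion \eqref{eq:crit} is at most $CZ_k$ at $\theta$. The same then holds at its minimizer. The triangle inequality gives $|(\theta_{k+1}-\theta)\G^{1/2}|^2\lesssim Z_k$. This proves (ii), and with it the first bound in (i). If $\G\ge\ell^{1-h-\eps}I$, then $\delta_{k+1}^2\lesssim\ell^{h-1+3\eps}$. Hence $\theta_{k+1}\in\Theta'$, and the rest of (i) follows.

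Under the assumptions of (iii), $\ell I+\Sigma\le CG$. Apply (Z4) with $\nu=\ell$ in \eqref{eq:ls}, and use $\log\det(I+\Sigma/\ell)\le\ell^{-1}\tr G$.
\end{proof}

\begin{Lemma}\label{lem:control}
Let epoch $k\ge k_0$ be adaptive, with $\delta_k^2\le\ell^{h-1+4\eps}$. Let $\tau$ be its abort time, or $2\ell$ if it is not aborted. Then
\begin{align}\label{eq:control}
\|\hat\psi-\psi\|^2_{(\ell,\tau)}+\|u\|^2_{(\ell,\tau)}
&\lesssim\delta_k^2\big(\En(\tau)+\ell Z_k\big)+a^\eps Z_k+\ell^h\mathbf 1_{\{\text{probing}\}}\\
&\lesssim\ell^{h+7\eps}.\notag
\end{align}
\end{Lemma}

\begin{proof}
Let $\beta_k$ be the estimate of $\beta$ contained in $\theta_k$. Then
\[
\hat\psi_t=\int_a^t\kappa_{\theta_k}(t-r)\sigma\dd W^H_r+\int_a^t\kappa_{\theta_k}(t-r)(\beta-\beta_k)\varphi_r\dd r .
\]
Compare the first term with $\psi_t$ by \eqref{eq:L}, (Z1) and (Z2). By Lemma \ref{lem:det}(ii), the squared norm of the second term is at most $C\delta_k^2\En(\tau)$. For $u$, use
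\[
u=(K-\hat K)X+R^{-1}(B-\hat B)^\top\psi+R^{-1}\hat B^\top(\psi-\hat\psi)+p .
\]
The second inequality follows from $\En(\tau)\le\ell^{1+3\eps}$.
\end{proof}

Call an epoch $k\ge k_0$ \emph{regular} if it is adaptive and
\[
\delta_k^2\le\ell_k^{h-1+4\eps},\qquad D_k:=|X_a-X_a^*|^2+\|u\|^2_{(a,\ell_k)}\le\ell_k^{h+8\eps}.
\]
We say that we are in the \emph{logarithmic case} if $H>1/2$, or if $H<1/2$ and $B$ is injective for all $(A,B)\in\Theta$.

\begin{Proposition}\label{prop:regular}
If epoch $k\ge k_0$ is safe or regular, then epoch $k+1$ is regular. A regular epoch is not aborted and satisfies
\[
\En(2\ell)\lesssim a^\eps Z_k\ell,\qquad \delta_{k+1}^2\lesssim Z_k\ell^{h-1}.
\]
In the logarithmic case it is not probing, and $\delta_{k+1}^2\lesssim a^\eps Z_k/\ell$.
\end{Proposition}

\begin{proof}
For a safe epoch the claim follows from Lemmas \ref{lem:crude} and \ref{lem:est}(i), since the next origin is $2\ell$. Let epoch $k$ be regular.

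\emph{Step 1: no abort.} By Lemma \ref{lem:control}, \eqref{eq:dev} and Lemma \ref{lem:det}(i),
\begin{equation}\label{eq:close}
\|\xi-\xi^*\|^2_{(a,\tau)}\lesssim\ell^{h+8\eps},\qquad
\|\zeta-\D_a\varphi^*\|^2_{(a,\tau)}\lesssim\ell^{1-h+8\eps}.
\end{equation}
With (Z1) and (Z2) this gives $\En(\tau)\lesssim a^\eps Z_k\ell\le\ell^{1+2\eps}$. So the threshold $\ell^{1+3\eps}$ is not reached, and $\tau=2\ell$.

\emph{Step 2: information.} We show that $\G\ge c\ell^{1-h}I$. Let $w=(w_1,v)$ be a unit vector, where $v$ is absent (equal to zero) if $d>0$. Let $y,b$ be as in \eqref{eq:yb}. By (Z2), Lemma \ref{lem:excite} and \eqref{eq:close},
\begin{equation}\label{eq:gram}
(w^\top Gw)^{1/2}\ge c\,\ell^{1/2}(|y|+|b|)-C\ell^{(1-h)/2+4\eps}.
\end{equation}

In the logarithmic case there is no probing. Indeed, if $d<0$, then $s_{\min}(B)$ is bounded below on $\Theta$, and $k\ge k_*$. In this case $|y|+|b|\ge c$, so $G\ge c\ell I$.

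In any other epoch without probing we have $d<0$ and $s_{\min}(B)\ge1/k-\delta_k\ge1/(2k)$. Then $|y|+|b|\ge c/k$, so $G\ge c\ell k^{-2}I$.

Now let the epoch be probing. If $|y|+|b|\ge\ell^{-h/4}$, then \eqref{eq:gram} gives
\[
w^\top\G w\ge c\ell^{1-h/2-3\eps}\ge c\ell^{1-h}.
\]
Suppose instead that $|y|+|b|<\ell^{-h/4}$. Then $|v|\ge c$. By (P2),
\[
w^\top\xi=(w_1-\hat K^\top v)^\top X-(\hat BR^{-1}v)^\top\hat\psi+v^\top p .
\]
For $d=0$ the middle term vanishes. Otherwise its coefficient is $O(\ell^{-h/4}+\delta_k)=O(\ell^{-h/4})$. The coefficient of $X$ satisfies this bound in both cases. By (Z3), \eqref{eq:close}, Lemma \ref{lem:control} and the Cauchy--Schwarz inequality, the integrals of $X$ and $\hat\psi$ over $J_{k,i}$ are $O(\ell^{(1+h)/2+4\eps})$. Therefore
\[
w^\top\bar\xi_i=\ell^{(1+h)/2}\Big(\frac{v_i}{2m}+O(\ell^{4\eps-h/4})\Big).
\]
Hence $\ell^{-2h}\sum_i(w^\top\bar\xi_i)^2\ge c\ell^{1-h}$, which completes the step.

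\emph{Step 3: the next epoch.} By Lemma \ref{lem:est}(i), epoch $k+1$ is adaptive and $\delta_{k+1}$ satisfies the required bound. Also
\[
D_{k+1}\le\ell^{h+8\eps}+C\ell^{h+7\eps}\le(2\ell)^{h+8\eps}.
\]
So epoch $k+1$ is regular. The bound $\delta_{k+1}^2\lesssim Z_k\ell^{h-1}$ follows from Lemma \ref{lem:est}(ii) in a probing epoch. Otherwise it follows from Lemma \ref{lem:est}(i) and $G\ge c\ell k^{-2}I$. The last claim follows from Lemma \ref{lem:est}(iii) and Step 1.
\end{proof}

\subsection{The regret of the policy}

\begin{Theorem}\label{thm:upper}
Let $H\in(0,1)$, let $\sigma$ be invertible and let $\Theta\subset\Theta_0$ be compact. There is a constant $C$ such that the following holds for all $T\ge2$.
\begin{itemize}
\item[(i)] If $H\le1/2$, then $\sup_{\theta\in\Theta}\Reg_T(\pi^\circ,\theta)\le CT^H$.
\item[(ii)] If $H>1/2$, or if $H<1/2$ and $B$ is injective for all $(A,B)\in\Theta$, then $\sup_{\theta\in\Theta}\Reg_T(\pi^\circ,\theta)\le C\log T$.
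\end{itemize}
\end{Theorem}

\begin{proof}
Put $k_1=\lceil2k_0/h\rceil$. We claim that all epochs $k>k_1$ are regular. If one of the epochs $k_0,\dots,k_1$ is safe, this follows from Proposition \ref{prop:regular}.

Otherwise all of them are adaptive, with a common origin $a\le\ell_{k_0}$. Then the epochs $k_0,\dots,k_1-1$ have passed the test (P4). By Lemma \ref{lem:est}(i), $\delta_k^2\le\ell_k^{h-1+4\eps}$ for $k_0<k\le k_1$. Lemmas \ref{lem:crude} and \ref{lem:control} give
\[
D_{k_1}\le C\ell_{k_0}^2+C\sum_{k_0<k<k_1}\ell_k^{h+7\eps}\le\ell_{k_1}^{h+8\eps}.
\]
So epoch $k_1$ is regular, and the claim again follows from Proposition \ref{prop:regular}.

The epochs $k>k_1$ have a common origin $a\le2\ell_{k_1}$. Let $r_k=1$ in case (ii) and $r_k=\ell_k^h$ in case (i). For $k\ge k_1+2$, insert the bounds of Proposition \ref{prop:regular} for the epochs $k-1$ and $k$ into \eqref{eq:control}. This gives $\|u\|^2_{I_k}\lesssim a^{2\eps}Z_{k-1}Z_kr_k$. Lemma \ref{lem:crude} covers all earlier times. Thus
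\[
\|u\|^2_{(0,T)}\lesssim\ell_{k_1}^2+\ell_{k_1}\sum_{1\le k\le\log_2T}Z_{k-1}Z_k\,r_k .
\]
By \eqref{eq:k0}, $\ell_{k_1}$ has bounded moments of every order. Take expectations, and use H\"older's inequality, \eqref{eq:Z} and Proposition \ref{prop:regret}.
\end{proof}

\begin{Remark}
In all cases $\Reg_T(\pi^\circ,\theta)=o(T)$. So $\pi^\circ$ attains the optimal expected average cost for every $\theta\in\Theta_0$ and every $H\in(0,1)$.
\end{Remark}

\section{Lower bounds}\label{sec:lower}

In this section a policy may also depend on $T$, $H$, $\sigma$ and $(W_t)_{t\le0}$. With this information and with $\theta$ known, the regret could be kept bounded. The bounds below are therefore due to the ignorance of $\theta$ alone.

An event is \emph{observable by time $T$} if it is determined by $X|_{[0,T]}$, the auxiliary element and $(W_t)_{t\le0}$. We write $\P_\theta$ and $u^\theta$ to show the parameter.

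\subsection{Comparison of two parameters}

\begin{Lemma}\label{lem:two}
Fix a policy and $\theta,\theta'\in\Theta$. If $d>0$, assume that they have the same input matrix. Put $f=\D_0[\sigma^{-1}(\theta'-\theta)\xi]$. For every $r>0$ and every event $E$ observable by time $T$,
\[
\P_{\theta'}(E)\ge\P_\theta\big(E\cap\{\|f\|^2_{(0,T)}<r\}\big)-\sqrt r .
\]
\end{Lemma}

\begin{proof}
Work under $\P_{\theta'}$, and let $\tau$ be the first time at which $\|f\|^2_{(0,t)}=r$. Put $\tilde W_t=W_t+\int_0^{t\wedge\tau\wedge T}f\dd s$ for $t\ge0$, and $\tilde W_t=W_t$ for $t<0$. By Girsanov's theorem, $\tilde W$ is a Brownian motion under a measure $\tilde\P$ whose relative entropy with respect to $\P_{\theta'}$ is at most $r/2$.

The fractional integral of order $1+d$ of $\D_0g$ is $\int_0^\cdot g$. Hence $\sigma\dd\tilde W^H=\sigma\dd W^H+(\theta'-\theta)\xi\dd t$ on $[0,\tau\wedge T]$. On this interval $X$ therefore solves the closed-loop equation with parameter $\theta$ and noise $\tilde W^H$. By uniqueness, $\tilde\P(E\cap\{\tau>T\})=\P_\theta(E\cap\{\tau>T\})$. Pinsker's inequality finishes the proof.
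\end{proof}

A centered Gaussian process $y$ satisfies $\E\|y\|_I^4\le3(\E\|y\|_I^2)^2$. The Paley--Zygmund inequality then gives
\begin{equation}\label{eq:PZ}
\P\big(\|y\|_I^2\ge\tfrac12\E\|y\|_I^2\big)\ge\tfrac1{12}.
\end{equation}

\subsection{The two rates}

\begin{Theorem}\label{thm:power}
Let $\theta=(A,B)$ be an interior point of $\Theta$. Assume that $H=1/2$, or that $H<1/2$ and $B$ is not injective. Then there is $c>0$ such that for all large $T$,
\[
\inf_\pi\sup_{\vartheta\in\Theta}\Reg_T(\pi,\vartheta)\ge cT^H .
\]
\end{Theorem}

\begin{proof}
Choose a unit vector $v\in\R^m$, with $BR^{-1}v=0$ if $H<1/2$. The observable process $\eta=v^\top(U+KX)$ then equals $v^\top u^\theta$. For a small $\gamma>0$ put
\[
\theta'=(A',B')=\theta+\alpha\,e_1v^\top(K,\ I),\qquad \alpha^2=\gamma T^{H-1}.
\]
Then $\theta'\in\Theta$ for large $T$, and $(\theta'-\theta)\xi=\alpha e_1\eta$. Primes refer to $\theta'$.

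We have $A'-B'K=F$. Differentiating the Riccati equation in $\alpha$ at $0$ therefore gives $F^\top\dot P+\dot PF=0$, so $\dot P=0$. Consequently
\[
y:=(K'-K)^\top v=\alpha(v^\top R^{-1}v)Pe_1+O(\alpha^2),
\]
and $|y|$ is of order $\alpha$. With $b=B'R^{-1}v$, we have under $\P_{\theta'}$
\[
\eta=v^\top u^{\theta'}-y^\top X-b^\top\psi[\theta'] .
\]
Replace $X$ by the stationary optimal state for $\theta'$, using \eqref{eq:dev}. By Lemma \ref{lem:excite} and \eqref{eq:PZ}, there is $c_1>0$ such that with $\P_{\theta'}$-probability at least $1/12$,
\begin{equation}\label{eq:eta}
\|\eta\|_{(0,T/2)}\ge2c_1\sqrt\gamma\,T^{H/2}-C\big(|X_0^*|+\|u^{\theta'}\|_{(0,T/2)}\big).
\end{equation}

Suppose that a policy has regret at most $\gamma^2T^H$ at both $\theta$ and $\theta'$. Let
\[
E=\{\|\eta\|_{(0,T/2)}<c_1\sqrt\gamma\,T^{H/2}\}.
\]
By Proposition \ref{prop:regret}, Markov's inequality and \eqref{eq:eta}, for large $T$,
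\[
\P_\theta(E)\ge1-C\gamma,\qquad \P_{\theta'}(E)\le\tfrac{11}{12}+C\gamma .
\]
On $E$, Lemma \ref{lem:det}(i) bounds the process $f$ of Lemma \ref{lem:two} by
\[
\|f\|^2_{(0,T/2)}<C\alpha^2T^{1-2H}\gamma T^H=C\gamma^2 .
\]
So $\P_{\theta'}(E)\ge\P_\theta(E)-C\gamma$. For small $\gamma$ this is a contradiction.
\end{proof}

\begin{Theorem}\label{thm:log}
Let $H\ne1/2$, and let $\Theta$ have non-empty interior. Then there is $c>0$ such that for all large $T$,
\[
\inf_\pi\sup_{\vartheta\in\Theta}\Reg_T(\pi,\vartheta)\ge c\log T .
\]
\end{Theorem}

\begin{proof}
Take an interior point $(A,B)$ with $B\neq0$, and let $\Delta=P^{-1}M^d$, evaluated at this point. Consider $\theta(\alpha)=(A+\alpha\Delta,B)$ for $0\le\alpha\le2\alpha_0$, where $\alpha_0$ is small. We may assume that the regret is at most $\log T$ on this segment. Then $\E\|u\|^2_{(0,T/2)}\lesssim\log T$ there.

Fix $\alpha\le\alpha_0$ and $k$ with $\sqrt T\le\ell=2^k\le T/4$. For a small $\gamma>0$ put
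\[
\delta=\gamma\ell^{-1/2},\qquad \theta=\theta(\alpha),\qquad \theta'=\theta(\alpha+\delta).
\]
We regard $u^\vartheta$ as an observable process, computed from the noise before time $0$ and from the residual $\dd X-\vartheta\xi\dd t$ after it. Under $\P_\theta$,
\[
u_t^{\theta'}-u_t^\theta=(K'-K)X_t+R^{-1}B^\top\Big(\psi_t[\theta']-\psi_t[\theta]-\delta\int_0^t\kappa_{\theta'}(t-r)\Delta X_r\dd r\Big).
\]
Replace $X$ by $X^*$ and extend the integral to $-\infty$. The result is $\delta y_t$, where $y$ is a centered stationary Gaussian process.

By \eqref{eq:dev} and Lemma \ref{lem:det}, the first change has norm $O(\delta\ell^{1/2-h}\sqrt{\log T})$ in $L^2(\Omega\times I_k)$. For the second change use $|\kappa_{\theta'}(t)|\lesssim t^{-1-d}$. If $d>0$, the $L^2(\Omega)$-norm of $\int_{-\infty}^0\kappa_{\theta'}(t-r)\Delta X_r^*\dd r$ is $O(t^{-d})$. If $d<0$, it is $O(t^{-H})$, because $X^*$ has a bounded spectral density. So, uniformly in $\alpha$ and $k$ as $T\to\infty$,
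\begin{equation}\label{eq:approx}
\E_\theta\|u^{\theta'}-u^\theta-\delta y\|_{I_k}^2=o(\gamma^2).
\end{equation}

Next we bound the variance of $y$ from below. By \eqref{eq:laplace}, \eqref{eq:gpsi} and \eqref{eq:gX}, as $(\alpha,\delta)\to0$ the transfer function of $y$ converges pointwise to $r_-(s)s^{-d}+r_0(s)+r_+(s)s^d$. The three coefficients are rational, and by the choice of $\Delta$,
\[
r_+(s)=R^{-1}B^\top(M-s)^{-1}(s-F)^{-1}S(M-s)^{-1}M^{-d}P\sigma .
\]
As $s\to\infty$, $s^3r_+(s)\to R^{-1}B^\top SM^{-d}P\sigma\ne0$. By the linear independence used in Lemma \ref{lem:excite}, the limiting transfer function is not zero. Fatou's lemma gives $\E|y_t|^2\ge c$ if $\alpha_0$ is small and $T$ is large. With \eqref{eq:PZ} and \eqref{eq:approx} we obtain, for some $c_1>0$,
\[
\P_\theta\big(\|u^{\theta'}-u^\theta\|_{I_k}\ge2c_1\gamma\big)\ge\tfrac1{13}.
\]

The process $f$ of Lemma \ref{lem:two} is $\delta\sigma^{-1}\Delta\D_0X$. By \eqref{eq:dev} and Lemmas \ref{lem:det} and \ref{lem:stat},
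\[
\E_\theta\|f\|^2_{(0,2\ell)}\lesssim\delta^2(\ell+\ell^{1-2h}\log T)\lesssim\gamma^2 .
\]
Apply Lemma \ref{lem:two} with $r=\gamma$ and $E=\{\|u^{\theta'}\|_{I_k}\ge c_1\gamma\}$. This gives
\[
\P_\theta\big(\|u^\theta\|_{I_k}\ge c_1\gamma\big)+\P_{\theta'}\big(\|u^{\theta'}\|_{I_k}\ge c_1\gamma\big)\ge\tfrac1{13}-C\gamma-\sqrt\gamma .
\]
Fix $\gamma$ so that the right side is positive. Then $\E_\theta\|u^\theta\|_{I_k}^2+\E_{\theta'}\|u^{\theta'}\|_{I_k}^2\ge c$. Integrate over $\alpha\in[0,\alpha_0]$ and sum over the admissible $k$ to get
\[
\int_0^{2\alpha_0}\E_{\theta(\alpha)}\|u^{\theta(\alpha)}\|^2_{(0,T/2)}\dd\alpha\ge c\log T .
\]
Proposition \ref{prop:regret} completes the proof.
\end{proof}

Theorems \ref{thm:upper}, \ref{thm:power} and \ref{thm:log} together prove \eqref{eq:main}.

\subsection{Example}
Let $n=m=1$, $K_0=0$ and $\Theta=[a_1,a_2]\times[b_1,b_2]$, where $a_1<a_2<0$ and $b_1<b_2$. If $b_1>0$, the minimax regret has order $\log T$ for every $H\neq1/2$, and order $\sqrt T$ for $H=1/2$. If $b_1<0<b_2$, so that the sign of the input is unknown, the order is $T^H$ for $H\le1/2$ and $\log T$ for $H>1/2$. The latter rates also hold, on any $\Theta$ with non-empty interior, for systems with more inputs than states.

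\section{Conclusions}\label{sec:concl}

We have determined the order of the minimax regret for linear-quadratic control with additive fractional noise. Within the fractional family, Brownian noise is the hardest case. For every other Hurst index, the optimal control identifies a system with injective input matrix by itself, and the regret is logarithmic. For a non-injective input matrix, probing costs $T^H$ if $H<1/2$ and only a constant if $H>1/2$.

The constants are not uniform as $H\to1/2$, and we have not tracked their dependence on the dimension. Continuous observation is essential in Lemma \ref{lem:init}, which for $H>1/2$ also uses inputs of unbounded frequency. Sampled observations and band-limited inputs are not covered here.

\appendix

\section{Estimates for fractional filters}

\subsection{Deterministic bounds}

\begin{Lemma}\label{lem:det}
Let $a<b$, and let all norms be those of $L^2(a,b)$.
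\begin{itemize}
\item[(i)] If $d\le0$, then $\|\D_af\|\lesssim(b-a)^{1/2-h}\|f\|$. If $d>0$ and $f$ is absolutely continuous, then $\|\D_af\|\lesssim|f(a)|+\|f\|+\|\dot f\|$.
\item[(ii)] For $\vartheta\in\Theta'$, the norm of $t\mapsto\int_a^t\kappa_\vartheta(t-r)f(r)\dd r$ is at most $C\|f\|$ if $d\ge0$, and at most $C\|\D_af\|$ if $d<0$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $d=0$ there is nothing to prove. For $d<0$, $\D_a$ is convolution with $t^{-1-d}/\Gamma(-d)$, and (i) is Young's inequality. For $d>0$, extend $f$ by zero to the left of $a$ and by $f(b)\e^{b-t}$ to the right of $b$. The Fourier transform of the extension is bounded by $(|f(a)|+|\hat g(\lambda)|)/|1+i\lambda|$, where $g=(f+\dot f)\mathbf 1_{(a,b)}$. Multiply by $|\lambda|^d$, and use $d<1/2$ and Plancherel's theorem.

For (ii), consider the analytic function $\mathcal L\kappa_\vartheta(s)$ if $d>0$, and $s^{-d}\mathcal L\kappa_\vartheta(s)$ if $d<0$. By \eqref{eq:laplace} it is continuous on the closed right half-plane and tends to zero at infinity. It is bounded on the imaginary axis, uniformly in $\vartheta\in\Theta'$. It therefore defines a causal operator on $L^2$ with uniformly bounded norm. Apply this operator to $f$ or to $\D_af$, respectively.
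\end{proof}

\subsection{Gaussian bounds}

\begin{Lemma}\label{lem:white}
For $t>a$,
\[
\int_a^t\frac{(t-r)^{-d}}{\Gamma(1-d)}\dd W_r^H=W_t-W_a+\int_a^t\rho_r^a\dd r,
\]
where $\rho^a$ is a centered Gaussian process with $\E|\rho_t^a|^2\lesssim(t-a)^{-1}$.
\end{Lemma}

\begin{proof}
We may assume that $a=0$ and $d\ne0$. Split the integral defining $W^H$ at zero:
\[
W_t^H=\int_0^t\frac{(t-r)^d}{\Gamma(1+d)}\dd W_r+\int_0^tg_r\dd r,\qquad
g_r=\frac1{\Gamma(d)}\int_{-\infty}^0(r-v)^{d-1}\dd W_v .
\]
The semigroup property of fractional integrals turns the first term into $W_t$. The second term becomes
\[
\frac{t^{1-d}}{\Gamma(1-d)}\int_0^1(1-x)^{-d}g_{tx}\dd x .
\]
The $L^2(\Omega)$-norms of $g_r$ and $\dot g_r$ are multiples of $r^{d-1/2}$ and $r^{d-3/2}$. So we may differentiate in $t$ under the integral, and the derivative $\rho_t^0$ has norm $O(t^{-1/2})$.
\end{proof}

\begin{Lemma}\label{lem:stat}
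Let $y$ be a centered stationary Gaussian process whose spectral density is bounded by \eqref{eq:spec}. Let $\ell=2^k$ and $0\le a\le5\ell/4$. Then in every $L^p(\Omega)$,
\[
\|\D_ay\|^2_{(a,2\ell)}=O(\ell),\qquad
\frac2\ell\int_{J_k}(\D_ay)(\D_ay)^\top\dd t=\Gamma_y+O(\ell^{-h}).
\]
\end{Lemma}

\begin{proof}
By polarization we may assume that $y$ is scalar. First consider $\D y$ in place of $\D_ay$. Its spectral density is at most $C(1+|\lambda|^{2d})/(1+\lambda^2)$, which is integrable. The first bound then follows from stationarity.

The covariance operator $\mathcal C$ of $\D y$ on $L^2(J_k)$ has trace $O(\ell)$ and norm $O(\ell^{1-2h})$. For $d\ge0$ this holds because the spectral density is bounded. For $d<0$, split the spectral integral at $|\lambda|=1/\ell$, and use $|\hat f|^2\le\ell\|f\|_{J_k}^2$ on the inner part. Hence
\[
\operatorname{var}\|\D y\|_{J_k}^2=2\tr\mathcal C^2\lesssim\ell^{2-2h}.
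\]
All $L^p$-norms are equivalent on the second Wiener chaos \cite[Theorem 2.7.2]{NP12}. This proves the second bound for $\D y$.

It remains to compare $\D y$ with $\D_ay$ for $d\neq0$. We have
\[
\D y(t)-\D_ay(t)=\frac1{\Gamma(-d)}\int_\R g(v)y_v\dd v,\qquad g(v)=(t-v)^{-1-d}\mathbf 1_{\{v<a\}} .
\]
Put $r=t-a$. If $d<0$, the spectral density of $y$ is bounded, so the variance of this difference is $O(\|g\|_\R^2)=O(r^{-2H})$. If $d>0$, the variance is at most $C\int|\hat g|^2|\lambda|^{-2d}\dd\lambda=O(r^{-1})$ by scaling. It is also at most $C\|g\|_{L^1}^2=O(r^{-2d})$. In both cases the variance is integrable near $r=0$ and is $O(r^{-2h})$ for $r\ge1$. Since $r\ge\ell/4$ on $J_k$ and the difference is Gaussian, both claims follow from the Minkowski and Cauchy--Schwarz inequalities.
\end{proof}

\end{document}
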